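\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}

\DeclareMathOperator{\LE}{LE}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\tr}{tr}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Loop-erased random walk on a torus: a short proof]{Loop-erased random walk on a high-dimensional torus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

In high enough dimension, a lattice model on a large torus is expected to resemble the same model on a complete graph with as many vertices. This note concerns one instance of that principle, the length of Lawler's loop-erased random walk \cite{L80}.

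Given vertices $b$ and $e$ of a finite connected graph, run a simple random walk from $b$ until it first visits $e$, and erase its loops in the order in which they appear. Call the resulting simple path $L$, and let $\#L$ be its number of vertices. On the complete graph with $n$ vertices, with $e$ uniform,
\begin{equation}\label{eq:complete}
\PP(\#L=k)=\frac{k}{n}\prod_{i=1}^{k-1}\Big(1-\frac{i}{n}\Big).
\end{equation}
The product is the one from the birthday problem, so $\#L$ is of order $\sqrt n$.

Benjamini and Kozma \cite{BK05} showed that $\sqrt n$ is also the correct order on the torus $T_N^d=\mathbb{Z}^d/(N\mathbb{Z})^d$ when $d\geq5$, and that for $d=4$ it is an upper bound up to a factor $N^\epsilon$. What makes this hard is that the walk takes about $n$ steps to find $e$, and nearly all of them are erased. We give a short proof of their two theorems, in the following slightly stronger form.

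\begin{thm}\label{thm:upper}
Let $b$ and $e$ be any two points of $T_N^d$, $N\geq2$, and let $\lambda>0$. If $d\geq5$ then
\[
\PP(\#L>\lambda N^{d/2})\leq C\exp(-c\lambda),
\]
and if $d=4$ then
\[
\PP(\#L>\lambda N^{2}\log^4N)\leq C\exp(-c\lambda).
\]
The positive constants $C$ and $c$ depend only on $d$.
\end{thm}

\begin{thm}\label{thm:lower}
Let $d\geq5$, fix $b\in T_N^d$, and choose $e$ uniformly and independently of the walk. Then for all $\lambda>0$,
\[
\PP(\#L\leq\lambda N^{d/2})\leq C\lambda^2 .
\]
\end{thm}

In \cite{BK05}, theorem \ref{thm:upper} has $N^{2+\epsilon}$ in place of $N^2\log^4N$, and theorem \ref{thm:lower} has the bound $C\lambda\log\lambda^{-1}$, for $\lambda\geq N^{-1/2}$. The order $\lambda^2$ was predicted there, and an argument for $\lambda^2\log\lambda^{-1}$ was outlined.

The torus enters our proof through one number. For a finite connected vertex transitive graph with $n\geq2$ vertices and transition matrix $P$, let $0=\mu_1<\mu_2\leq\dots\leq\mu_n\leq2$ be the eigenvalues of $I-P$, and put
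\[
B:=1+\frac1n\sum_{i=2}^n\frac{1}{\mu_i^{2}}.
\]
This is a finite-volume version of the bubble diagram. On $T_N^d$ it is at most $C$ for $d\geq5$ and at most $C\log N$ for $d=4$ (lemma \ref{lem:torus}). Both theorems are therefore special cases of the next one.

\begin{thm}\label{thm:general}
There are absolute constants $C,c>0$ such that on every such graph, for every $\lambda>0$:
\begin{enumerate}
\item[(i)] $\PP(\#L>\lambda B^4\sqrt n)\leq C\exp(-c\lambda)$ for all $b$ and $e$;
\item[(ii)] $\PP(\#L\leq\lambda\sqrt n)\leq42B\lambda^2$ for all $b$, if $e$ is uniform.
\end{enumerate}
\end{thm}

Much has been learned since \cite{BK05}. For uniform endpoints, Peres and Revelle \cite{PR04} found the limit law of $\#L/\sqrt n$ when $d\geq5$, and Schweinsberg \cite{S09} treated $d=4$, where the right scale is $N^2\log^{1/6}N$. Both papers couple segments of the walk with single steps on a complete graph. Michaeli, Nachmias and Shalev \cite{MNS21} showed that the diameter of the uniform spanning tree has order $\sqrt n$ under a bubble condition and a mixing condition, and the scaling limit of the tree is obtained in \cite{ANS21}. These are convergence and tightness theorems, which do not by themselves give a tail bound uniform in $N$ and $\lambda$. Recently Cai \cite{C26} used log-concave polynomials to prove that $\EE\#L\geq\sqrt n$ for uniform endpoints on every finite transitive graph, which settles a conjecture of \cite{BK05}. That result concerns the mean and not the tails.

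\subsection{About the proof}

The original proof follows the loop-erasure as it evolves. It bounds the size of the path in every ball, conditionally on the walk outside, and improves this bound recursively. For the lower bound it then passes to deterministic times and counts cut times.

We work only with the final path. As in \eqref{eq:complete}, its law has two factors:
\[
\PP(L=\gamma)=W(\gamma)\capa(\gamma).
\]
Here $\capa$ is a capacity, and $W$ is a determinantal weight which is submultiplicative under concatenation of paths. The total weight $a_k$ of the $k$-vertex paths from $b$ plays the part of the birthday product. By submultiplicativity, an exponential tail follows once we find a \emph{single} $m$ of order $\sqrt n$ with $a_m\leq\frac12$. Such an $m$ exists because probabilities add up to one. Indeed, summing over $\gamma$ and $e$ gives $\sum W\capa=n$, and when $B$ is bounded the capacity of a path is on average comparable to its length. So $\sum ka_k$ should be at most of order $n$, and $a_k$ cannot stay above $\frac12$ for much longer than $\sqrt n$. One application of Cauchy--Schwarz makes this reasoning rigorous.

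Several ingredients are borrowed. The determinant formula for a loop-erasure is classical, see \cite{M00} and \cite[chapter 9]{LL10}, and the factorization above is a rewriting of it. Walks killed at a rate of order $n^{-1/2}$ were brought to this problem in \cite{PR04}, where they are related to $L$ by stochastic domination of spanning forests; we compare two determinants instead. Bounding a capacity from below by means of an energy corresponds to the second moment calculation of \cite{BK05}; see also \cite{H20}. Submultiplicativity is a basic tool for self-avoiding walk \cite{MS93}, and deducing exponential decay from one good scale goes back to Hammersley \cite{H57}. What I have not found elsewhere is the use of the weight $W$ together with the normalization $\sum W\capa=n$.

\subsection{Reading recommendations}

Section \ref{sec:upper} proves part (i) of theorem \ref{thm:general}, and its main step is lemma \ref{lem:scale}. Section \ref{sec:lower} proves part (ii) in one display, and can be read right after lemma \ref{lem:killed}. The appendix proves the three standard facts we use: the determinant formula, a lemma on positive definite matrices, and the bound on $B$ for the torus. No result from the papers cited above is assumed.

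\subsection{Standard notations}

We fix a graph as in theorem \ref{thm:general}, with vertex set $V$. In sections \ref{sec:upper} and \ref{sec:lower}, $C$ and $c$ are positive absolute constants which may change from line to line.

For a path $\omega$, $p(\omega)$ is the product of $P$ over its steps. The loop-erasure $\LE(\omega)$ starts where $\omega$ does, and moves from each of its vertices $v$ to the vertex following the last visit of $\omega$ to $v$, until it reaches the end of $\omega$. The letter $\gamma$ always denotes a simple path, or its set of vertices.

For a matrix $M$, $M[S]$ is the principal submatrix indexed by $S$, and an empty determinant is $1$. We write $M\leq M'$ for entrywise inequality, and $M\preceq M'$ if $M'-M$ is positive semidefinite. The vector and the matrix of all ones are $\one$ and $J$. Put
\[
\Delta:=I-P,\qquad K:=(\Delta+J/n)^{-1},\qquad g_q:=(\Delta+qI)^{-1}=\sum_{t\geq0}\frac{P^t}{(1+q)^{t+1}},
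\]
where $0<q\leq1$. These symmetric matrices have a common eigenbasis. On constants, $K$ and $g_q$ have eigenvalues $1$ and $1/q$, and their other eigenvalues are $1/\mu_i$ and $1/(\mu_i+q)$. Since $1/\mu-1/(\mu+q)\leq q/\mu^2$,
\begin{equation}\label{eq:order}
K\succeq\tfrac12I,\qquad g_q\succeq\tfrac13I,\qquad K\preceq g_q+qK^2 .
\end{equation}
By transitivity $K^2$ and $g_q^2$ have constant diagonals, so taking traces gives, for all $x$,
\begin{equation}\label{eq:l2}
K^2(x,x)=\sum_yK(x,y)^2\leq B,\qquad \sum_yg_q(x,y)^2\leq B+\frac1{q^2n}.
\end{equation}

\section{The upper bound}\label{sec:upper}

\begin{defn*}
The \textbf{weight}, \textbf{capacity} and \textbf{energy} of a simple path $\gamma$ are the positive numbers
\[
W(\gamma):=p(\gamma)\det K[\gamma],\qquad
\capa(\gamma):=\langle\one,K[\gamma]^{-1}\one\rangle,\qquad
\En(\gamma):=\langle\one,K[\gamma]\one\rangle .
\]
For $k\geq1$, let $A_k(x,y)$ be the total weight of the simple paths from $x$ to $y$ with $k$ vertices, and let $a_k:=\sum_yA_k(x,y)$.
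\end{defn*}

Reversing paths shows that $A_k$ is symmetric, and by transitivity $a_k$ does not depend on $x$. Cauchy--Schwarz and $K[\gamma]\succeq\frac12I$ give, respectively,
\begin{equation}\label{eq:cap}
(\#\gamma)^2\leq\capa(\gamma)\En(\gamma),\qquad\capa(\gamma)\leq2\#\gamma .
\end{equation}
If deleting one edge splits $\gamma$ into $\gamma'$ and $\gamma''$, then $\det K[\gamma]\leq\det K[\gamma']\det K[\gamma'']$ by Fischer's inequality (lemma \ref{lem:det}(ii)). Summing over $\gamma$, and dropping the requirement that the two parts be disjoint, we get
\begin{equation}\label{eq:submult}
A_{j+k}\leq A_jPA_k\qquad(j,k\geq1).
\end{equation}

\begin{lem}\label{lem:law}
For every simple path $\gamma$ from $b$ to $e$,
\[
\PP(L=\gamma)=W(\gamma)\capa(\gamma).
\]
In particular, $\PP(\#L=k)\leq2kA_k(b,e)$.
\end{lem}

\begin{proof}
If $b=e$, both sides are $1$. Otherwise, apply lemma \ref{lem:LE} with $Q=P[V\setminus\{e\}]$ to the walk without its last step. This gives
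\[
\PP(L=\gamma)=p(\gamma)\frac{\det\Delta[V\setminus\gamma]}{\det\Delta[V\setminus\{e\}]}.
\]
The matrix $M_s:=(K+sJ)^{-1}=\Delta+J/(n+sn^2)$ tends to $\Delta$ as $s\to\infty$. By Jacobi's identity (lemma \ref{lem:det}(i)) and the formula for the determinant of a rank one perturbation,
\[
\frac{\det M_s[V\setminus\gamma]}{\det M_s[V\setminus\{e\}]}
=\frac{\det(K+sJ)[\gamma]}{K(e,e)+s}
=\det K[\gamma]\,\frac{1+s\capa(\gamma)}{K(e,e)+s}.
\]
Let $s\to\infty$. The last claim follows from \eqref{eq:cap}.
\end{proof}

Next we bound the weight of a short path by a probability. Let $R$ be a simple random walk, started from $x$ under $\PP_x$, and let $\zeta$ be an independent time with $\PP(\zeta\geq t)=(1+q)^{-t}$ for $t=0,1,\dots$. Note that $\PP_x(R(\zeta)=y)=qg_q(x,y)$.

\begin{lem}\label{lem:killed}
Let $m\geq1$ be an integer and let $q=1/(Bm)$. If $\gamma$ starts at $x$ and $\#\gamma\leq m$, then
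\begin{equation}\label{eq:dom}
W(\gamma)\leq\frac{21}{q}\,\PP_x\big(\LE(R[0,\zeta])=\gamma\big).
\end{equation}
Consequently,
\begin{equation}\label{eq:twopoint}
A_1+\dots+A_m\leq21g_q .
\end{equation}
\end{lem}

\begin{proof}
Put $Q=P/(1+q)$, so that $(I-Q)^{-1}=(1+q)g_q$. The walk $R[0,\zeta]$ equals a given path $\omega$ from $x$ with probability $\frac{q}{1+q}Q(\omega)$, where $Q(\omega)$ is the product of $Q$ over the steps of $\omega$. Lemma \ref{lem:LE} and Jacobi's identity give
\[
\PP_x\big(\LE(R[0,\zeta])=\gamma\big)=\frac{q}{1+q}\,Q(\gamma)\det\big((1+q)g_q[\gamma]\big)=q\,p(\gamma)\det g_q[\gamma].
\]
The inequalities \eqref{eq:order} pass to principal submatrices, so by lemma \ref{lem:det}(iii) and \eqref{eq:l2},
\[
\frac{\det K[\gamma]}{\det g_q[\gamma]}\leq\exp\Big(3q\sum_{v\in\gamma}K^2(v,v)\Big)\leq\exp(3qBm)=\exp(3)<21 .
\]
This proves \eqref{eq:dom}. Summing it over the paths that end at $y$ gives \eqref{eq:twopoint}.
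\end{proof}

\begin{lem}\label{lem:scale}
There is an integer $1\leq m\leq CB^{7/2}\sqrt n$ with $a_m\leq\frac12$.
\end{lem}

\begin{proof}
Let $\ell\geq\sqrt n$ be an integer and let $q=1/(2B\ell)$. Below, $\gamma$ ranges over the simple paths from $b$ with at most $2\ell$ vertices and any endpoint. Summing lemma \ref{lem:law} over $\gamma$, one endpoint at a time, gives
\begin{equation}\label{eq:norm}
\sum_\gamma W(\gamma)\capa(\gamma)\leq n .
\end{equation}
To estimate the energy we use \eqref{eq:dom} with $m=2\ell$, and the fact that a loop-erasure is contained in the walk it comes from:
\begin{align*}
\sum_\gamma W(\gamma)\En(\gamma)
&\leq\frac{21}{q}\,\EE_b\sum_{s,t=0}^{\zeta}\big|K(R(s),R(t))\big|\\
&\leq\frac{42}{q}\sum_{s,u\geq0}(1+q)^{-s-u}\,\EE_b\big|K(R(s),R(s+u))\big|\\
&\leq\frac{42(1+q)^2}{q^2}\max_x\sum_yg_q(x,y)|K(x,y)| .
\end{align*}
By Cauchy--Schwarz and \eqref{eq:l2}, the sum over $y$ is at most
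\[
(B+4B^2\ell^2/n)^{1/2}B^{1/2}\leq\sqrt5\,B^{3/2}\ell/\sqrt n .
\]
So for an absolute constant $C_1\geq1$,
\begin{equation}\label{eq:energy}
\sum_\gamma W(\gamma)\En(\gamma)\leq C_1B^{7/2}\ell^3/\sqrt n .
\end{equation}
Now \eqref{eq:cap}, Cauchy--Schwarz, \eqref{eq:norm} and \eqref{eq:energy} yield
\[
\sum_{k=1}^{2\ell}ka_k=\sum_\gamma W(\gamma)\#\gamma
\leq\sum_\gamma W(\gamma)\sqrt{\capa(\gamma)\En(\gamma)}
\leq\big(C_1B^{7/2}\ell^3\sqrt n\big)^{1/2}.
\]
Choose $\ell=\lceil4C_1B^{7/2}\sqrt n\,\rceil$. Then the right side is at most $\ell^2/2$, so one of $a_{\ell+1},\dots,a_{2\ell}$ is at most $\frac12$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:general}(i)]
Take $m$ from lemma \ref{lem:scale} and let $q=1/(2Bm)$. We cut a long path into a short beginning, a number of blocks of $m$ vertices, and a short end. Let $j\geq0$ and $(j+1)m<k\leq(j+2)m$. For each $i\in\{1,\dots,m\}$, \eqref{eq:submult} gives
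\[
A_k\leq A_i\,P(A_mP)^j\,A_{k-jm-i}.
\]
Sum this over $i$ and $k$. The pairs $(i,k-jm-i)$ are distinct and lie in $\{1,\dots,2m\}^2$, so \eqref{eq:twopoint}, with $2m$ in place of $m$, shows that
\[
m\sum_{k=(j+1)m+1}^{(j+2)m}A_k\leq21^2\,g_q\,P(A_mP)^j\,g_q .
\]
The matrices $P$ and $A_m$ are symmetric and nonnegative with row sums $1$ and $a_m$, so their $\ell^2$ operator norms are at most $1$ and $\frac12$. Hence by \eqref{eq:l2},
\[
\big(g_qP(A_mP)^jg_q\big)(b,e)\leq2^{-j}\|g_q(b,\cdot)\|_2\|g_q(\cdot,e)\|_2
\leq2^{-j}\Big(B+\frac{4B^2m^2}{n}\Big)\leq CB^92^{-j}.
\]
Together with lemma \ref{lem:law}, the last two displays give
\[
\PP\big((j+1)m<\#L\leq(j+2)m\big)\leq CB^9(j+2)2^{-j}.
\]
Summing over $j$, we get $\PP(\#L>tm)\leq CB^9\exp(-t/2)$ for all $t>0$. For bounded $B$ this is already the claim.

For general $B$ we may assume $\lambda\geq1$. Take $t=\lambda B^4\sqrt n/m$. Then $t\geq c\lambda\sqrt B\geq\frac c2(\lambda+\sqrt B)$, and the factor $\exp(-c\sqrt B/4)$ absorbs $B^9$.
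\end{proof}

With lemma \ref{lem:torus} and $n=N^d$, this proves theorem \ref{thm:upper}.

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of theorem \ref{thm:general}(ii)]
Let $m=\lfloor\lambda\sqrt n\rfloor$. Since $\#L\geq1$, we may assume $m\geq1$. Put $q=1/(Bm)$. By lemma \ref{lem:law}, \eqref{eq:twopoint} and $g_q\one=\one/q$,
\[
\PP(\#L\leq m)\leq\frac1n\sum_{y\in V}\sum_{k=1}^m2kA_k(b,y)\leq\frac{42m}{n}\sum_{y\in V}g_q(b,y)=\frac{42Bm^2}{n}\leq42B\lambda^2.\qedhere
\]
\end{proof}

With lemma \ref{lem:torus}, this proves theorem \ref{thm:lower}.

\subsection{Remarks on the scope of the argument}

If we do not average over the endpoint, the same line gives $\PP(\#L\leq m)\leq42m\,g_q(b,e)$ for any fixed $b$ and $e$. In dimension $4$, part (ii) gives
\[
\PP\big(\#L\leq\lambda N^2\log^{-1/2}N\big)\leq C\lambda^2
\]
for uniform $e$. So the method locates $\#L$ in the critical dimension up to powers of $\log N$, though it does not reach the exponent $1/6$ of \cite{S09}.

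The estimates inside balls and at deterministic times, which are intermediate steps in \cite{BK05}, are bypassed here rather than reproved. Nor do we obtain the tail $\exp(-c\lambda^2)$ announced in a remark there, since \eqref{eq:submult} ignores the fact that different blocks must avoid each other.

\appendix

\section{Proofs of standard facts}

\renewcommand{\thelem}{A.\arabic{lem}}
\setcounter{lem}{0}

\begin{lem}\label{lem:LE}
Let $Q$ be a nonnegative matrix indexed by a finite set $S$, such that $\sum_tQ^t$ converges. For a finite path $\omega$ in $S$, let $Q(\omega)$ be the product of $Q$ over its steps. Then for every simple path $\gamma$ in $S$,
\[
\sum_{\omega:\,\LE(\omega)=\gamma}Q(\omega)=Q(\gamma)\frac{\det(I-Q)[S\setminus\gamma]}{\det(I-Q)}.
\]
\end{lem}

\begin{proof}
Write $\gamma=(v_1,\dots,v_k)$ and $S_i=S\setminus\{v_1,\dots,v_{i-1}\}$. We have $\LE(\omega)=\gamma$ exactly when $\omega$ is obtained from $\gamma$ by inserting at each $v_i$ a closed path, possibly trivial, that stays in $S_i$. These closed paths are determined by $\omega$, because the $i$th one ends at the last visit to $v_i$. The closed paths at $v_i$ in $S_i$ have total weight
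\[
\sum_{t\geq0}Q[S_i]^t(v_i,v_i)=\big((I-Q)[S_i]\big)^{-1}(v_i,v_i)=\frac{\det(I-Q)[S_{i+1}]}{\det(I-Q)[S_i]},
\]
by Cramer's rule. The product over $i$ telescopes.
\end{proof}

\begin{lem}\label{lem:det}
Let $M$ be a positive definite matrix indexed by $S$, and let $U\subset S$.
\begin{enumerate}
\item[(i)] (Jacobi) $\det\big(M^{-1}[U]\big)=\det M[S\setminus U]/\det M$.
\item[(ii)] (Fischer) $\det M\leq\det M[U]\det M[S\setminus U]$.
\item[(iii)] If $M\preceq H+D$ with $H\succeq\frac13I$ and $D\succeq0$, then $\det M\leq\exp(3\tr D)\det H$.
\end{enumerate}
\end{lem}

\begin{proof}
The Schur complement of $M[S\setminus U]$ in $M$ has determinant $\det M/\det M[S\setminus U]$ and inverse $M^{-1}[U]$, which gives (i). For any positive definite $H$, applying $x\leq\exp(x-1)$ to the eigenvalues of $H^{-1/2}MH^{-1/2}$ gives
\[
\det M\leq\exp\big(\tr(H^{-1}(M-H))\big)\det H .
\]
For (ii), let $H$ be block diagonal with blocks $M[U]$ and $M[S\setminus U]$; the trace then vanishes. In (iii), the trace is at most $\tr(H^{-1}D)\leq3\tr D$.
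\end{proof}

\begin{lem}\label{lem:torus}
On $T_N^d$, $N\geq2$, we have $B\leq C$ if $d\geq5$ and $B\leq C\log N$ if $d=4$, where $C$ depends only on $d$.
\end{lem}

\begin{proof}
The eigenvalues of $\Delta$ are indexed by $k\in\mathbb{Z}^d\cap(-N/2,N/2]^d$, and they equal
\[
\frac1d\sum_{i=1}^d\Big(1-\cos\frac{2\pi k_i}{N}\Big)\geq\frac{8\|k\|_\infty^2}{dN^2}.
\]
For $r\geq1$, at most $Cr^{d-1}$ indices have $\|k\|_\infty=r$. Hence
\[
B\leq1+CN^{4-d}\sum_{r=1}^Nr^{d-5},
\]
and both bounds follow.
\end{proof}

\end{document}
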